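# Sharp error bounds for determinant estimators of the permanent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A=(a_{ij})$ be a nonnegative $n\times m$ matrix, $m\le n$. Let $\xi_{ij}$ be independent real random variables of mean $0$ and variance $1$. Put
$$X=(\sqrt{a_{ij}}\,\xi_{ij}),\qquad Z=\det(X^TX),\qquad \mathcal E(A)=\log\frac{Z}{\operatorname{per}A},$$
where $\operatorname{per}A$ is the sum of the permanents of the $m\times m$ submatrices. Then $\mathbb EZ=\operatorname{per}A$. Random signs give the Godsil–Gutman estimator, and Gaussian variables give Barvinok's estimator [Ba1]. We determine the size of the error $\mathcal E(A)$.

### Previous results

- Friedland, Rider and Zeitouni [FRZ] proved $\mathcal E=o(n)$ in probability for Gaussian variables and entries in a fixed interval $[a,b]\subset(0,\infty)$.
- For square matrices in this class, Costello and Vu [CV] obtained $O(n^{2/3}\log n)$, for both Gaussians and signs. They conjectured $O(\log n)$, that is, approximation within a polynomial factor.
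- Rudelson and Zeitouni [RZ] obtained $O(\sqrt{n\log n})$ in the Gaussian case for adjacency matrices of dense graphs with an expansion property called broad connectedness. For broadly connected doubly substochastic matrices with entries at most $b_n/n$, they obtained $O(\sqrt{b_nn}\,\log^Cn)$.
- Han and Song [HS] recently proved $\mathbb E|\mathcal E|=o(n)$ for all doubly stochastic matrices with entries at most $1/d$, where $d\to\infty$. They allow many continuous entry laws, and diagonal shifts. The explicit rate in their argument, given for bounded smoothed laws, is $O(n/\sqrt{\log d})$.
- For square matrices with *equal* variances, $\log Z$ satisfies a central limit theorem. This was proved by Nguyen and Vu [NV], following work of Girko, and under a fourth moment condition by Bao, Pan and Zhou [BPZ].

### New results

Our first theorem gives the limit law of the error for the whole class of [FRZ], without assuming Gaussian variables. We write $R_n=O_P(1)$ if $\lim_{t\to\infty}\limsup_n\mathbb P(|R_n|>t)=0$, and we set $\log0=-\infty$.

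**Theorem 1.** *Fix $0<a\le b$ and $K<\infty$. For each $n$, let $A_n$ be any $n\times m_n$ matrix with entries in $[a,b]$, where $m_n\le n$. Assume $\mathbb E\xi_{ij}^4\le K$; the laws may depend on $i,j,n$. Put*
$$\Lambda_n=\sum_{k=n-m_n+1}^n\frac1k .$$

1. *If $\Lambda_n$ is bounded, then $\mathcal E(A_n)=O_P(1)$.*
2. *If $\Lambda_n\to\infty$, then $(\mathcal E(A_n)+\Lambda_n)/\sqrt{2\Lambda_n}\Rightarrow N(0,1)$.*

*In particular, for square matrices,*
$$\frac{\log(\det X)^2-\log\operatorname{per}A_n+\log n}{\sqrt{2\log n}}\ \Rightarrow\ N(0,1).$$

So the normalization $n$ in the main theorem of [FRZ] can be replaced by $s_n$ if and only if $s_n/\log n\to\infty$.

In the square case, $(\det X)^2=n^{-1+o(1)}\operatorname{per}A_n$ with probability tending to one. Since $\mathbb E|\det X|\le\sqrt{\operatorname{per}A_n}$, it also follows that $|\det X|=n^{O(1)}\mathbb E|\det X|$. These are the two assertions of the Costello–Vu conjecture. It therefore holds for bounded fourth moments, and in particular for both estimators. Some condition beyond the variances is necessary, since otherwise each entry could vanish with probability $1-n^{-3}$.

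Our second theorem allows arbitrary zero patterns and assumes no expansion.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $A$ be an $n\times n$ doubly stochastic matrix with entries at most $1/d$, where $d\ge1$, and let the $\xi_{ij}$ be standard Gaussian. Then*
$$\mathbb E\Big(\frac{\operatorname{per}A}{Z}\Big)^{1/4}\le(2d)^{Cn/d}.$$
*Consequently $\mathbb E|\mathcal E(A)|=O(\frac nd\log 2d)$, and for all $x\ge0$,*
$$\mathbb P\Big(|\mathcal E(A)|>4C\,\frac nd\log 2d+x\Big)\le2e^{-x/4}.$$

**The order $\frac nd\log 2d$ is optimal for all integers $1\le d\le n$.** Take $A$ block diagonal with $\lfloor n/d\rfloor$ constant blocks, each of size at least $d$. A block of size $r$ contributes to $Z/\operatorname{per}A$ a product $\prod_{k\le r}\chi_k^2/k$ of independent factors, and $\mathbb E\log(\chi_k^2/k)\le-1/k$. Hence $\mathbb E\,\mathcal E(A)\le-\lfloor n/d\rfloor\log(d+1)$.

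The error $\mathcal E$ is unchanged by positive row and column scalings of a square matrix. So Theorem 2 applies to any matrix whose doubly stochastic scaling has small entries. This includes the class of [RZ].

Recall their definition. An $n\times n$ bipartite graph is *$(\delta,\kappa)$-broadly connected*, where $0<\kappa<\delta/2$, if:

- all degrees are at least $\delta n$;
- for each set $J$ of columns, the set $I(J)$ of rows with at least $\lfloor\delta|J|/2\rfloor$ neighbours in $J$ satisfies $|I(J)|\ge\min((1+\kappa)|J|,n)$.

**Corollary 3.** *Let $A$ be a nonnegative $n\times n$ matrix with row and column sums at most $1$ and entries at most $b_n/n$. Suppose the graph $\{(i,j):a_{ij}\ge r/n\}$ is $(\delta,\kappa)$-broadly connected, where $r>0$. For Gaussian variables, $n\ge n_0(r,\delta,\kappa)$ and $x\ge0$,*
$$\mathbb P\big(|\mathcal E(A)|>C(r,\delta,\kappa)\,b_n\log n+x\big)\le2e^{-x/4}.$$

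For broadly connected graphs this improves $O(\sqrt{n\log n})$ to the optimal $O(\log n)$.

The proofs of the two theorems are independent. Section 2 proves Theorem 1 using a martingale of mixed discriminants. Section 3 proves Theorem 2 using an exact integral for a negative moment and a random rounding of $A$.

## 2. Proof of Theorem 1

Rescale so that $a=1$. In this section, positive constants $c,C,\gamma$ depend only on $b$ and $K$.

For a symmetric matrix $B$ and a subspace $V$, let $B|_V$ be the compression of $B$ to $V$. Let $\operatorname{osc}(B|_V)$ be the difference between its largest and smallest eigenvalues. This quantity cannot increase when $V$ shrinks.

Call a random vector *admissible* if it equals $Q^{1/2}\xi$, where $Q$ is deterministic and diagonal, $I\preceq Q\preceq bI$, and $\xi$ has independent coordinates of mean $0$, variance $1$ and fourth moment at most $K$.

### 2.1 Quadratic forms

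Let $M\succeq0$ have trace $1$. Write $\xi^TM\xi=1+U+W$, where
$$U=\sum_jM_{jj}(\xi_j^2-1),\qquad W=\sum_{j\ne l}M_{jl}\xi_j\xi_l .$$
Both are centred, and
$$\mathbb EU^2\le K\sum_jM_{jj}^2,\qquad \mathbb EW^2=2\operatorname{tr}M^2-2\sum_jM_{jj}^2,\qquad \mathbb EW^4\le C\|M\|^2. \tag{1}$$
For the last bound, apply the martingale inequality $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$ twice to $W=2\sum_j\xi_j\sum_{l<j}M_{jl}\xi_l$. Then use $\operatorname{tr}M^2\le\|M\|$.

For $t\ge0$ we have $\mathbb Ee^{-t(\xi_j^2-1)}\le e^{Kt^2/2}$. Hence $\mathbb P(U<-1/4)\le\exp(-1/(32K\|M\|))$. Together with (1), this gives
$$\mathbb P(\xi^TM\xi<1/2)\le C\|M\|^2. \tag{2}$$

### 2.2 A product formula

As in [Ba1], we expose one vector at a time and view each step as a quadratic form.

For $\dim V=k$, the mixed discriminant $D_V(R_1,\dots,R_k)$ is the coefficient of $t_1\cdots t_k$ in $\det(\sum t_iR_i|_V)$. We use these standard properties (see [Ba2, Chapter 4]).

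- It is symmetric and multilinear. It is nonnegative when all $R_i|_V\succeq0$.
- $D_V(I,\dots,I)=k!$. For diagonal matrices and $V=\mathbb R^n$, it is the permanent of the matrix formed by their diagonals.
- For a unit vector $u\in V$, $D_V(R_1,\dots,R_{k-1},uu^T)=D_{V\cap u^\perp}(R_1,\dots,R_{k-1})$. In particular, $D_V$ vanishes if two of its arguments equal $uu^T$.

Label the columns of $X$ as $x_k=Q_k^{1/2}\xi_k$, for $k=n,n-1,\dots,n-m+1$. For $k\le n-m$, put $Q_k=I$ and let $x_k=\xi_k$ be independent vectors of random signs. Let $\mathbb E_k$ denote conditional expectation given $x_n,\dots,x_{k+1}$.

Put $V_n=\mathbb R^n$ and $V_{k-1}=V_k\cap x_k^\perp$. If $x_k\perp V_k$, take instead a measurably chosen hyperplane of $V_k$. Thus $\dim V_k=k$ always. Let $\Pi_k$ be the orthogonal projection onto $V_k$. Define $D_0=1$, $D_k=D_{V_k}(Q_1,\dots,Q_k)>0$, and
$$Y_k=\frac{D_{V_k}(Q_1,\dots,Q_{k-1},x_kx_k^T)}{D_k}=|\Pi_kx_k|^2\,\frac{D_{k-1}}{D_k}.$$

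We have $D_n=(n-m)!\operatorname{per}A$ and $D_{n-m}=(n-m)!$. Gram–Schmidt gives $Z=\prod_{k>n-m}|\Pi_kx_k|^2$, with both sides zero if the columns are dependent. Hence
$$\frac Z{\operatorname{per}A}=\prod_{k=n-m+1}^nY_k. \tag{3}$$

By multilinearity, $Y_k=x_k^TN_kx_k$, where $N_k\succeq0$ is determined by $V_k$, vanishes on $V_k^\perp$, and satisfies $\operatorname{tr}(N_kQ_k)=1$. Thus
$$Y_k=\xi_k^TM_k\xi_k,\qquad M_k=Q_k^{1/2}N_kQ_k^{1/2},\qquad \operatorname{tr}M_k=1,\qquad \operatorname{rank}M_k\le k.$$

**Lemma 4.** *Fix $k$, and let $\kappa_l\in[1,b]$ be the condition number of $Q_l|_{V_k}$. Then*
$$1\le k\operatorname{tr}M_k^2\le k\|M_k\|\le\kappa_k\cdot\frac1k\sum_{l\le k}\kappa_l\le b^2,\qquad (M_k)_{jj}\le\frac{b^2}k(\Pi_k)_{jj}.$$

*Proof.* Let $\alpha_l\le\beta_l$ be the extreme eigenvalues of $Q_l|_{V_k}$. Fix a unit vector $u\in V_k$. Let $d_l$ be the mixed discriminant $D_k$ with its $l$th argument replaced by $uu^T$.

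Each $Q_l-\alpha_luu^T$ is positive semidefinite on $V_k$. Terms containing $uu^T$ twice vanish, so
$$0\le D_{V_k}(Q_1-\alpha_1uu^T,\dots,Q_k-\alpha_kuu^T)=D_k-\sum_l\alpha_ld_l .$$
On $V_k$ we have $Q_k\succeq(\alpha_k/\beta_l)Q_l$. By symmetry and monotonicity, $d_l\ge(\alpha_k/\beta_l)d_k$ for $l<k$. This also holds trivially for $l=k$. Therefore $D_k\ge\alpha_kd_k\sum_l\kappa_l^{-1}$.

Since $u^TN_ku=d_k/D_k$, we get
$$N_k\preceq\frac{\Pi_k}{\alpha_k\sum_l\kappa_l^{-1}}\preceq\frac{\sum_l\kappa_l}{\alpha_kk^2}\,\Pi_k\preceq\frac bk\,\Pi_k .$$
The upper bounds follow from $\|Q_k^{1/2}\Pi_kQ_k^{1/2}\|=\beta_k$ and $(Q_k)_{jj}\le b$. The lower bound follows from the trace and rank of $M_k$. ∎

### 2.3 Quadratic forms become nearly scalar on $V_k$

To identify the limit law, we show that the $\kappa_l$ are close to $1$ when $k\ll n$.

**Lemma 5.** *There are $k_0$ and $c>0$, depending only on $b,K$, with the following property. Let $V$ be a fixed subspace of dimension $k\ge k_0$, and let $B$ be a fixed symmetric matrix. Let $V'$ consist of the vectors of $V$ orthogonal to $\lfloor k/2\rfloor+\lfloor k/4\rfloor$ independent admissible vectors $y_i$. Then*
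$$\mathbb E\operatorname{osc}(B|_{V'})\le(1-c)\operatorname{osc}(B|_V).$$

*Proof.* We may assume that the extreme eigenvalues of $B|_V$ are $0$ and $1$. Replacing $B$ by $I-B$ if necessary, we may also assume that at most $h=\lfloor k/2\rfloor$ eigenvalues exceed $1/2$.

Write $V=E\oplus F$ orthogonally, with $E$ spanned by the top $h$ eigenvectors. For $v=e+f$ with $e\in E$ and $f\in F$,
$$v^TBv\le|v|^2-|f|^2/2. \tag{4}$$
Let $\varepsilon=\varepsilon(b,K)$ be a small constant, to be fixed in Step 2. Take $k_0$ large in terms of $\varepsilon$.

*Step 1: few eigenvalues stay near $1$.* Let $g=\lceil\varepsilon k\rceil$, $Tv=(y_i\cdot v)_{i\le h-g}$, and $\widetilde V=V\cap\ker T$.

Let $\rho_i$ be the distance from the $i$th row of $T|_E$ to the span of the other rows. It is the length of the projection of $y_i$ onto an independent subspace of dimension at least $g$. By (2), $\mathbb P(\rho_i^2<g/2)\le C/g^2$. Also $\mathbb E\|T|_F\|_{HS}^2\le bk^2$. So, with probability at least $3/4$,
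$$\rho_i^2\ge g/2\ \text{ for all } i,\qquad \|T|_F\|_{HS}^2\le8bk^2 .$$
Assume this event.

By the negative second moment identity [TV, Lemma A.4], the $h-g$ singular values $s_i$ of $T|_E$ satisfy $\sum s_i^{-2}=\sum\rho_i^{-2}\le1/\varepsilon$. At most $\varepsilon k$ of them have $s_i^2<\varepsilon^2k$. Hence $|Te|^2\ge\varepsilon^2k|e|^2$ on a subspace $E'\subset E$ of codimension at most $3\varepsilon k$. Similarly, the Hilbert–Schmidt bound gives $|Tf|^2\le(8bk/\varepsilon)|f|^2$ on a subspace $F'\subset F$ of codimension at most $\varepsilon k$.

If $v=e+f\in\widetilde V\cap(E'\oplus F')$, then $Te=-Tf$, so $|f|^2\ge\varepsilon^3|v|^2/(9b)$. Put $\delta=\varepsilon^3/(18b)$. By (4) and the min–max principle, at most $4\varepsilon k$ eigenvalues of $B|_{\widetilde V}$ exceed $1-\delta$. Let $E_1$ be the span of their eigenvectors.

*Step 2: the remaining eigenvalues move away from $1$.* Condition on Step 1. Take $q=\lfloor k/4\rfloor$ unused vectors $y_i$, and put $S(v)=\sum_i|y_i\cdot v|$. The fourth moment bound and Hölder's inequality give
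$$c_0q|v|\le\mathbb ES(v)\le\sqrt b\,q|v|,\qquad c_0=c_0(K)>0.$$
For any fixed subspace $G$, with projection $\Pi_G$, symmetrization and contraction [LT, Lemma 6.3 and Theorem 4.12] give
$$\mathbb E\sup_{v\in G,\,|v|\le1}|S(v)-\mathbb ES(v)|\le4\,\mathbb E\Big|\Pi_G\sum_i\pm y_i\Big|\le4\sqrt{bq\dim G},$$
where the signs are independent and uniform.

Apply Markov's inequality with $G=E_1$ and with $G=\widetilde V$. If $\varepsilon$ is small enough, then with probability at least $1/2$ we have both $S(e)\ge c_0q|e|/2$ on $E_1$ and $S(f)\le Cq|f|$ on $\widetilde V$.

On this event, write $v\in V'$ as $e+f$, with $e\in E_1$ and $f\in\widetilde V\cap E_1^\perp$. Since $y_i\cdot v=0$, we have $S(e)=S(f)$, so $|e|\le C|f|$. Hence
$$0\le v^TBv\le|v|^2-\delta|f|^2\le(1-c')|v|^2$$
for some $c'=c'(b,K)>0$.

Thus $\operatorname{osc}(B|_{V'})\le1-c'$ with probability at least $3/8$, and it is always at most $1$. ∎

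Apply Lemma 5 conditionally along the dimensions $n,\lfloor n/4\rfloor,\lfloor n/16\rfloor,\dots$, and use monotonicity for the other dimensions. For every deterministic symmetric $B$ and all $1\le k\le n$, we obtain
$$\mathbb E\operatorname{osc}(B|_{V_k})\le C\theta_k\|B\|,\qquad \theta_k=(k/n)^\gamma. \tag{5}$$

**Lemma 6.** *For $n\ge2$ and $1\le k\le n$,*
$$\mathbb E\Big|\operatorname{tr}M_k^2-\frac1k\Big|\le\frac{C\theta_k}k,\qquad \mathbb E\sum_j(M_k)_{jj}^2\le\frac{C\theta_k}k .$$

*Proof.* The first bound follows from Lemma 4 and (5), because $\kappa_l\le\min\{b,\,1+\operatorname{osc}(Q_l|_{V_k})\}$.

For the second, let $B$ be a diagonal matrix of signs. Then
$$\operatorname{tr}(\Pi_kB\Pi_kB)-\frac{(\operatorname{tr}\Pi_kB)^2}k\le k\operatorname{osc}(B|_{V_k})^2\le2k\operatorname{osc}(B|_{V_k}).$$
The average of the left side over all signs is $(1-1/k)\sum_j(\Pi_k)_{jj}^2$. So (5) gives $\mathbb E\sum_j(\Pi_k)_{jj}^2\le Ck\theta_k$ for $k\ge2$. The case $k=1$ follows from $\Pi_1\preceq\Pi_2$. Now apply the last bound of Lemma 4. ∎

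### 2.4 Completion of the proof

Write $Y_k=1+U_k+W_k$ as in §2.1. All sums below run over $n-m<k\le n$. By (1) and Lemmas 4 and 6,
$$\mathbb EU_k^2\le\frac{C\theta_k}k,\qquad \mathbb E\Big|\mathbb E_kW_k^2-\frac2k\Big|\le\frac{C\theta_k}k,\qquad \mathbb EW_k^4\le\frac C{k^2}. \tag{6}$$
Note that $\sum_k\theta_k/k\le\sum_k\sqrt{\theta_k}/k\le C$.

The variables $U_k$ and $W_k^2-\mathbb E_kW_k^2$ are martingale differences as $k$ decreases. By (6), their sums are bounded in $L^2$. Therefore
$$\sum U_k=O_P(1),\qquad \sum\mathbb E_kW_k^2=2\Lambda_n+O_P(1),\qquad \sum W_k^2=2\Lambda_n+O_P(1). \tag{7}$$

Put $R_k=\log Y_k-U_k-W_k+W_k^2/2$. We claim that $\sum R_k=O_P(1)$.

For $x\ge-1/2$ we have $|\log(1+x)-x+x^2/2|\le C\min(x^2,|x|^3)$. So on the event $\{Y_k\ge1/2\}$,
$$|R_k|\le C\big(U_k^2+|U_kW_k|+|W_k|^3\big).$$
By (6), the expectations of the right sides have a bounded sum.

By (2) and Lemma 4, the probability that $Y_k<1/2$ for some $k>k_1$ is at most $C/k_1$. It therefore remains to prove $R_k=O_P(1)$ for each fixed $k$. For this it suffices to show that $1/Y_k=O_P(1)$.

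Let $u$ be a top unit eigenvector of $M_k$. Then $Y_k\ge(u\cdot\xi_k)^2/k$ and $u_j^2\le k(M_k)_{jj}$. By Lemma 6, $\max_j|u_j|\to0$ in probability as $n\to\infty$. Since $u$ is independent of $\xi_k$, the Berry–Esseen theorem gives $\mathbb P(|u\cdot\xi_k|\le y)\le y+o(1)$. This proves the claim.

By (3) and (7),
$$\mathcal E(A_n)=\sum W_k-\Lambda_n+O_P(1).$$
If $\Lambda_n$ is bounded, then $\sum W_k$ is bounded in $L^2$. This proves part 1.

If $\Lambda_n\to\infty$, consider the martingale differences $W_k/\sqrt{2\Lambda_n}$. Their conditional variances sum to $1+o(1)$ in probability by (7), and their fourth moments sum to $O(\Lambda_n^{-2})$ by (6). Under these two conditions, the martingale central limit theorem [HH, Corollary 3.1] gives convergence of the sum to $N(0,1)$. This proves part 2. ∎

## 3. Proof of Theorem 2

From now on, matrices are square and the $\xi_{ij}$ are standard Gaussian. Constants in §§3.1–3.3 are absolute. For a nonnegative matrix $B$, let $Z_B$ be its estimator, and put
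$$\Psi(B)=\big(\mathbb EZ_B^{-1/4}\big)^{-4},$$
with value $0$ if the expectation is infinite. We will prove that, under the hypotheses of Theorem 2,
$$\Psi(A)\ge e^{-n}(2d)^{-Cn/d}. \tag{8}$$

We use two classical bounds for a nonnegative $N\times N$ matrix $B$ (see [Ba2, Chapter 3]).

- If $B$ is doubly stochastic, then $\operatorname{per}B\ge N!/N^N\ge e^{-N}$. This is the van der Waerden bound, proved by Egorychev and Falikman.
- If $B$ is row stochastic with entries at most $1/r$, for an integer $r\ge1$, then
$$\operatorname{per}B\le(r!)^{N/r}r^{-N}\le e^{-N}(e\sqrt r)^{N/r}. \tag{9}$$
This follows from Bregman's inequality and multilinearity, since each row is a convex combination of vectors $r^{-1}\mathbf 1_J$ with $|J|=r$.

We may replace $d$ by $\lfloor d\rfloor$. Then (8) and (9) give the moment bound in Theorem 2. The other assertions follow from Markov's inequality, applied to $(\operatorname{per}A/Z)^{1/4}$ and to $Z/\operatorname{per}A$.

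### 3.1 Two inequalities

**Lemma 7.** *The function $\Psi$ is nondecreasing in each entry and concave in each row. Hence $\Psi(\mathbb EB)\ge\mathbb E\Psi(B)$ if $B$ is a random nonnegative matrix with independent rows, taking finitely many values.*

*Proof.* Condition on all rows of $X$ except the $i$th, and let $C_{ij}$ be the cofactors. Then $\det X$ is a centred Gaussian variable of variance $W=\sum_jB_{ij}C_{ij}^2$. So $\Psi(B)$ is a constant multiple of $(\mathbb EW^{-1/4})^{-4}$. This is a monotone functional of $W\ge0$, and it is concave by the reverse Minkowski inequality. Also, $W$ is linear in the $i$th row of $B$.

The last assertion is Jensen's inequality, applied one row at a time. ∎

The next lemma is a weighted variant of Finner's generalized Hölder inequality [Fi], for mixtures of product densities.

**Lemma 8.** *Let $P$ be doubly stochastic and $p_i=\max_jP_{ij}$. Let $\mu_i$ be finite nonzero measures on $\mathbb R$. Let $f_{ij,u}$ be positive probability densities on $\mathbb R$, depending measurably on $u$. Then*
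$$\int_{\mathbb R^n}\prod_i\Big(\int\prod_jf_{ij,u}(v_j)^{P_{ij}/p_i}\,\mu_i(du)\Big)^{p_i}dv\le\prod_i\mu_i(\mathbb R)^{p_i}.$$

*Proof.* Let $G_{ij}=\int\prod_{l\le j}f_{il,u}(v_l)^{P_{il}/p_i}\mu_i(du)$, so that $G_{i0}=\mu_i(\mathbb R)$.

Fix $v_1,\dots,v_{j-1}$ such that all $G_{i,j-1}$ are finite. Let $\nu_{ij}$ be the probability measure proportional to $\prod_{l<j}f_{il,u}(v_l)^{P_{il}/p_i}\mu_i(du)$. Then $q_{ij}=\int f_{ij,u}\,\nu_{ij}(du)$ is a probability density.

Since $P_{ij}/p_i\le1$, Jensen's inequality gives $G_{ij}/G_{i,j-1}\le q_{ij}(v_j)^{P_{ij}/p_i}$. By the weighted AM–GM inequality,
$$\prod_i\Big(\frac{G_{ij}}{G_{i,j-1}}\Big)^{p_i}\le\prod_iq_{ij}(v_j)^{P_{ij}}\le\sum_iP_{ij}q_{ij}(v_j).$$
The right side integrates to $1$ in $v_j$. So $\int\prod_iG_{ij}^{p_i}\,dv_j\le\prod_iG_{i,j-1}^{p_i}$. By induction, all $G_{ij}$ are finite almost everywhere. Now integrate $v_n,\dots,v_1$ in turn. ∎

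### 3.2 Matrices without very small positive entries

**Proposition 9.** *Let $0<\alpha\le1/2$. Let $B$ and $P$ be nonnegative $n\times n$ matrices with all positive entries in $[\alpha,1]$. Suppose $P$ is doubly stochastic and its support lies in that of $B$. Put*
$$p=\sum_i\max_jP_{ij},\qquad \Delta=\Delta(P,B)=\sum_{i,j}P_{ij}\log\frac{P_{ij}}{B_{ij}} .$$
*Then $\Psi(B)\ge e^{-n-\Delta}\alpha^{Cp}$.*

*Proof.* By monotonicity of $\Psi$, we may assume that the two supports agree. The components of this bipartite graph are square blocks, since $P$ is doubly stochastic. Over these blocks, $\Psi$ is multiplicative and $n,p,\Delta$ are additive. So we may assume that the graph is connected. Note that
$$p\ge1,\qquad p\ge\alpha n,\qquad e^{\Delta}\ge\alpha^n. \tag{10}$$

*Step 1: an integral formula.* For $v\in\mathbb R^n$, put
$$\sigma_i^2=\sum_jB_{ij}v_j^2,\qquad w(v)=\prod_i\big(2\pi(1+\sigma_i^2)\big)^{-1/2}.$$
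Let $X=(\sqrt{B_{ij}}\,\xi_{ij})$ and $0<\eta\le1$. Write $\det(X^TX+\eta^2I)^{-1/2}$ as a Gaussian integral over $v$, and use $\mathbb Ee^{-(Xv)_i^2/2}=(1+\sigma_i^2)^{-1/2}$. This gives
$$\mathcal I(\eta):=\mathbb E\det(X^TX+\eta^2I)^{-1/2}=\int e^{-\eta^2|v|^2/2}\,w(v)\,dv. \tag{11}$$
In Steps 2–4 we prove
$$\mathcal I(\eta)\le\lambda\, e^{(n+\Delta)/2}\alpha^{-Cp},\qquad \lambda=1+\log(1/\eta). \tag{12}$$

Give row vertex $i$ the *height* $\ell_i=\log(1+\sigma_i^2)$, and column vertex $j$ the height $\ell'_j=\log(1+v_j^2)$. Fix a spanning tree of the graph, rooted at column $1$. Let $T(v)$ be the sum of $|\ell_i-\ell_j'|$ over the edges of the tree.

If $\lfloor\ell_1'\rfloor=z$, then $e^{-\eta^2|v|^2/2}\le e^{-\eta^2(e^z-1)/2}$. We will sum over the height of the root using
$$\sum_{z\ge0}e^{-\eta^2(e^z-1)/2}\le C\lambda. \tag{13}$$

*Step 2: the integral with approximately prescribed row heights.* We claim that for all real $k_1,\dots,k_n$ and all $R\ge1$,
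$$\int w(v)\exp\Big(-\frac1R\sum_i|\ell_i-k_i|\Big)dv\le e^{(n+\Delta)/2}\Big(\frac{9R}\alpha\Big)^p. \tag{14}$$

Apply Lemma 8 with $\mu_i(du)=e^{-|u-k_i|/R}du$, which has mass $2R$. On the support, let $f_{ij,u}$ be the centred Gaussian density of variance $e^uP_{ij}/B_{ij}$. Off the support the choice is irrelevant. With $\Delta_i=\sum_jP_{ij}\log(P_{ij}/B_{ij})$, we have
$$\prod_jf_{ij,u}(v_j)^{P_{ij}}=e^{-\Delta_i/2}(2\pi e^u)^{-1/2}\exp\big(-\tfrac12\sigma_i^2e^{-u}\big).$$
Restrict the inner integral in Lemma 8 to $u\in[\ell_i,\ell_i+\alpha]$. The $i$th factor is then at least
$$e^{-(\Delta_i+1+\alpha)/2}\big(2\pi(1+\sigma_i^2)\big)^{-1/2}\big(\alpha\, e^{-1-|\ell_i-k_i|/R}\big)^{p_i}.$$
Since $\alpha\le p_i\le1$ and $2e^{3/2}<9$, this proves (14).

*Step 3: the region $T>T_0$.* Let $T_0=C_1n/\alpha^2$, where $C_1$ is a large constant.

On every edge, $1+\sigma_i^2\ge\alpha(1+v_j^2)$, so $\ell_i-\ell_j'\ge-\log(1/\alpha)$. Since $P$ is doubly stochastic,
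$$\sum_i\ell_i-\sum_j\ell_j'=\sum_{i,j}P_{ij}(\ell_i-\ell_j')\ge\alpha T-2n\log(1/\alpha).$$
So on the region $T>T_0$,
$$w(v)\le\alpha^{-n}e^{-\alpha T_0/4}e^{-\alpha T/4}\prod_j(1+v_j^2)^{-1/2}.$$

Partition the region according to the integer parts of all $2n$ heights. On each cell, the last product has integral at most $C^n$. A cell is determined by the integer at the root and the integer differences $y_e$ along the $2n-1$ tree edges. On the cell, $T\ge\sum_e|y_e|-2n$.

Sum over the $y_e$ and use (13). The contribution of this region to (11) is at most $\lambda(C/\alpha)^{3n}e^{-\alpha T_0/4}$. For $C_1$ large, this is at most $\lambda\alpha^{n/2}\le\lambda e^{\Delta/2}$.

*Step 4: the region $T\le T_0$.* Fix a walk from the root that traverses each tree edge twice. It has $4n-2$ steps, and the total variation of the height along it is $2T$.

Let $h=\lceil1/\alpha\rceil$ and $q=\lfloor(4n-2)/h\rfloor\le4p$. Record the integer parts $z_0,\dots,z_q$ of the heights at times $0,h,\dots,qh$, and partition the region according to this record.

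For each row $i$, let $k_i$ be the last recorded value at or before the first visit to $i$. Each recorded value is used for at most $h$ rows. By (10), we can choose $R=\alpha^{-C}$ so that, throughout the region,
$$\sum_i|\ell_i-k_i|\le n+2hT_0\le Rp,\qquad \sum_{r=1}^q|z_r-z_{r-1}|\le2T_0+q\le Rp .$$

By the first inequality and (14), the integral of $w$ over each cell is at most $e^pe^{(n+\Delta)/2}(9R/\alpha)^p$. By the second, the number of nonempty cells with a given $z_0$ is at most
$$e^p\Big(\sum_{y\in\mathbb Z}e^{-|y|/R}\Big)^q\le e^p(3R)^{4p}.$$
Summing over $z_0$ with (13), and adding the contribution from Step 3, proves (12).

*Step 5: removing $\eta$.* The support of $P$ contains a perfect matching. Permute columns so that it is the diagonal. Each ratio of successive leading principal minors of $X$ is then $X_{kk}$ plus a variable independent of $X_{kk}$. So it has density at most $\alpha^{-1/2}$. It follows that $X$ is almost surely invertible, and that the negative part of $\log|\det X|$ has $L^2$ norm at most $Cn/\alpha$.

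Put $H=1+\log_+\|X^{-1}\|_{HS}$. We have $\|X^{-1}\|_{HS}\le\sqrt n\,\|X\|_{HS}^{n-1}/|\det X|$ and $\mathbb E\|X\|_{HS}^2\le n^2$. Therefore, using (10),
$$\mathbb EH^2\le Cn^4/\alpha^2\le\alpha^{-Cp}.$$

For $t\ge1$, take $\eta=e^{1-t}$. On the event $\{H\le t\}$,
$$\det(X^TX+\eta^2I)\le Z_B\exp\big(\eta^2\|X^{-1}\|_{HS}^2\big)\le eZ_B .$$
So (12) gives $\mathbb E[Z_B^{-1/2}\mathbf 1_{H\le t}]\le t\,e^{(n+\Delta)/2}\alpha^{-Cp}$. Summing over dyadic ranges of $H$, we get
$$\mathbb E[Z_B^{-1/2}H^{-2}]\le e^{(n+\Delta)/2}\alpha^{-Cp}.$$
Finally, by Cauchy–Schwarz,
$$\Psi(B)^{-1/2}=\big(\mathbb EZ_B^{-1/4}\big)^2\le\mathbb E[Z_B^{-1/2}H^{-2}]\;\mathbb EH^2\le e^{(n+\Delta)/2}\alpha^{-Cp}.\qquad∎$$

### 3.3 Random rounding and the proof of (8)

Let $A$ be doubly stochastic with entries at most $1/d$, where $d$ is an integer. Necessarily $d\le n$. Put
$$t=2d,\qquad s=t^2,\qquad L=t^6 .$$

Each row $A_i$ is the mean of a random vector of the form $d^{-1}\mathbf 1_J$ with $|J|=d$. Let $B_i$ be the average of $L$ independent copies of this vector, independently for different $i$. The resulting matrix $B$ has independent rows and mean $A$. It is row stochastic, and its positive entries lie in $[t^{-7},1/d]$.

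We show that, with probability at least $t^{-Cn/d}$, there is a suitable $P$ for Proposition 9.

For a row stochastic matrix $G$, throw $s$ balls from each row $i$, all independently, into columns with distribution $G_i$. Let $\pi(G)$ be the probability that every column receives exactly $s$ balls. If $J_s$ is the $s\times s$ all-ones matrix, then
$$\pi(G)=\Big(\frac{s^s}{s!}\Big)^n\operatorname{per}\big(G\otimes s^{-1}J_s\big).$$
Put $\pi_0=(s^se^{-s}/s!)^n\ge(e\sqrt s)^{-n}$. The van der Waerden bound, and (9) with $N=ns$ and $r=ds$, give
$$\pi(A)\ge\pi_0,\qquad \pi(B)\le\pi_0\,(e\sqrt{ds})^{n/d}\quad\text{for every value of }B. \tag{15}$$

A ball with distribution $B_i$ can be generated by first choosing uniformly one of the $L$ vectors that make up $B_i$. With probability at least $(1-s^2/L)^n$, the $s$ choices are distinct within every row. Given such choices, and averaging over the vectors, the balls are independent with distributions $A_i$. Hence
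$$\mathbb E\pi(B)\ge(1-t^{-2})^n\pi(A)\ge e^{-n/d}\pi_0 .$$
By the upper bound in (15), the event $\mathcal G=\{\pi(B)\ge\frac12e^{-n/d}\pi_0\}$ satisfies
$$\mathbb P(\mathcal G)\ge\tfrac12e^{-n/d}(e\sqrt{ds})^{-n/d}\ge t^{-Cn/d}. \tag{16}$$

Fix $B\in\mathcal G$, and condition its balls on the event that every column receives $s$ of them. Let $\widetilde P_{ij}$ be the conditional probability that a given ball from row $i$ lands in column $j$. Then $\widetilde P$ is doubly stochastic, and its support lies in that of $B$.

The conditional law of the balls has relative entropy $\log(1/\pi(B))$ with respect to their original product law. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So
$$\Delta(\widetilde P,B)\le\frac1s\log\frac1{\pi(B)}\le\frac{Cn\log t}{t^2}\le\frac{Cn}d .$$

Both matrices are row stochastic, so
$$\Delta(\widetilde P,B)=\sum_{i,j}\Big(\widetilde P_{ij}\log\frac{\widetilde P_{ij}}{B_{ij}}-\widetilde P_{ij}+B_{ij}\Big).$$
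Every summand is nonnegative, and it is at least $\widetilde P_{ij}$ when $\widetilde P_{ij}\ge e^2/d$. Therefore
$$\sum_i\max_j\widetilde P_{ij}\le\frac{e^2n}d+\Delta(\widetilde P,B)\le\frac{Cn}d .$$

Let $\alpha=t^{-10}$. By integrality of bipartite flows, we can round each entry of $\widetilde P/\alpha$ to its floor or ceiling while keeping all row and column sums. This gives a doubly stochastic matrix $P$ with entries in $\alpha\mathbb Z$, with support inside that of $B$, and with $|P_{ij}-\widetilde P_{ij}|\le\alpha$.

The matrix $B$ has at most $nt^7$ positive entries. At each of them, rounding changes $x\log(x/B_{ij})$ by at most $C\alpha\log t$. So we still have
$$\Delta(P,B)\le\frac{Cn}d,\qquad \sum_i\max_jP_{ij}\le\frac{Cn}d .$$

Proposition 9 now gives $\Psi(B)\ge e^{-n}t^{-Cn/d}$ for every $B\in\mathcal G$. By Lemma 7 and (16),
$$\Psi(A)\ge\mathbb E\Psi(B)\ge\mathbb P(\mathcal G)\,e^{-n}t^{-Cn/d}\ge e^{-n}t^{-C'n/d}.$$
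This is (8), and Theorem 2 follows. ∎

### 3.4 Proof of Corollary 3

Constants now depend on $r,\delta,\kappa$, and $n$ is large.

Every nonempty proper set $J$ of columns has more than $|J|$ neighbours. For $|J|<\delta n$ this follows from the degree condition, and otherwise from expansion. So $A$ is fully indecomposable. By the Sinkhorn–Knopp theorem [SK], there are $\rho_i,\gamma_j>0$ such that $S=(\rho_ia_{ij}\gamma_j)$ is doubly stochastic. Normalize so that the $\lceil\delta n/4\rceil$-th largest $\gamma_j$ equals $1$.

*The $\rho_i$ are bounded.* For $0<y\le1$, let $J_y=\{j:\gamma_j\ge y\}$, so $|J_y|\ge\delta n/4$. Since the rows of $S$ sum to $1$, every $i\in I(J_y)$ has $\rho_i\le C/y$. These rows have total mass $|I(J_y)|$ in $S$. A column outside $J_{\varepsilon y}$ receives at most $C\varepsilon$ of this mass, because the column sums of $A$ are at most $1$. Hence
$$|J_{\varepsilon y}|\ge\min\{(1+\kappa)|J_y|,n\}-C\varepsilon n .$$
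Choose $\varepsilon\in(0,1)$ with $C\varepsilon\le\kappa\delta/8$, and iterate from $y=1$. After boundedly many steps we reach some $y\ge c$ with $|J_y|\ge(1-\delta/2)n$. Every row has at least $\delta n/2$ neighbours in this set, so $\rho_i\le C$ for all $i$.

*The $\gamma_j$ are bounded.* At least $(1-\delta/4)n$ columns have $\gamma_j\le1$. A row with $\rho_i<\delta/4$ gives these columns total mass at most $\delta/4$. So at least $(1-\delta/2)n$ rows have $\rho_i\ge\delta/4$. Every column has at least $\delta n/2$ neighbours among these rows, so $\gamma_j\le C$ for all $j$.

Thus the entries of $S$ are at most $Cb_n/n$. Since $\mathcal E(A)=\mathcal E(S)$, Theorem 2 with $d=\max\{1,n/(Cb_n)\}$ proves the corollary. ∎
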